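# A short existence proof for the Keller–Segel–Stokes system with singular sensitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Black, Lankeit and Mizukami constructed global mass-conserving generalized solutions of the Keller–Segel–Stokes system with sensitivity $\chi/c$, for all $\chi>0$ in two dimensions and for $\chi<5/3$ in three. We give a short proof that uses only classical linear theory and one pointwise identity. The approximate solutions come from linear equations. Positivity of the density, in the domain and on its boundary, follows by letting an exponent tend to zero in the basic estimate. The same proof covers $\chi<\sqrt3$ in three dimensions and merely integrable initial densities.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\in\{2,3\}$, be a bounded smooth domain, and put $\Omega_T=\Omega\times(0,T)$. We consider

$$
\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n-\chi\nabla\cdot\Big(\frac nc\nabla c\Big),\\
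c_t+u\cdot\nabla c&=\Delta c-c+n,\\
u_t&=\Delta u+\nabla P+n\nabla\Phi,\qquad \nabla\cdot u=0,
\end{aligned}\tag{1}
$$

with $\partial_\nu n=\partial_\nu c=0$ and $u=0$ on $\partial\Omega$, and with initial data $(n_0,c_0,u_0)$. As usual, $L^r_\sigma$ is the closure in $L^r$ of the space $C^\infty_{c,\sigma}(\Omega)$ of solenoidal test fields.

### The solution concept

For $p,q\in(0,1)$ write

$$w=n^pc^q,\qquad X=c^{q/2}\nabla n^{p/2},\qquad Y=n^{p/2}\nabla c^{q/2},$$

and

$$
\begin{aligned}
E(X,Y)&=\frac{4(1-p)q-4q^2-p(1-p)^2\chi^2}{pq(p\chi+1-q)}|X|^2+\frac{4(p\chi+1-q)}q\Big|Y-\frac{(1-p)\chi+2q}{2(p\chi+1-q)}X\Big|^2\\
&=\frac{4(1-p)}p|X|^2-\frac{4((1-p)\chi+2q)}q\,X\cdot Y+\frac{4(p\chi+1-q)}q|Y|^2 .
\end{aligned}
$$

**Definition** ([1, Definitions 2.1, 2.3, 2.4]). A triple $(n,c,u)$ is a *global generalized solution* of (1) if $\int_\Omega n(t)\le\int_\Omega n_0$ for a.e. $t>0$ and the following hold for some $p,q\in(0,1)$ and $\eta>0$. Here $\iint$ denotes integration over $\Omega\times(0,\infty)$.

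**(D1)** On every $\Omega_T$,

$$n,\ \nabla c,\ \nabla n^{p/2},\ \nabla c^{q/2},\ n^{p+1}c^{q-1}\in L^1,\qquad c,\ w\in L^{3/2+\eta},\qquad X,\ Y\in L^2,$$

and $u\in L^\rho(0,T;L^\rho_\sigma)\cap L^1(0,T;W^{1,1}_0)$, where $\rho=\frac{3+2\eta}{1+2\eta}$.

**(D2)** For all $\varphi\in C_c^\infty(\overline\Omega\times[0,\infty))$ and all solenoidal $\psi\in C_c^\infty(\overline\Omega\times[0,\infty);\mathbb R^N)$ vanishing on $\partial\Omega$,

$$
\begin{aligned}
-\iint c\varphi_t-\int_\Omega c_0\varphi(0)&=\iint(cu-\nabla c)\cdot\nabla\varphi+\iint(n-c)\varphi,\\
-\iint u\cdot\psi_t-\int_\Omega u_0\cdot\psi(0)&=-\iint\nabla u:\nabla\psi+\iint n\nabla\Phi\cdot\psi .
\end{aligned}
$$

**(D3)** For all such $\varphi$ with $\varphi\ge0$ and $\partial_\nu\varphi=0$,

$$
\begin{aligned}
-\iint w\varphi_t-\int_\Omega n_0^pc_0^q\varphi(0)\ \ge\ &\iint E(X,Y)\varphi+q\iint\frac{wn}{c}\varphi-q\iint w\varphi+\iint wu\cdot\nabla\varphi\\
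&+\Big(1-\frac{p\chi}q\Big)\iint w\Delta\varphi-\frac{2p\chi}q\iint\sqrt w\,X\cdot\nabla\varphi .
\end{aligned}
$$

**(D4)** We have $n,c>0$ a.e. in $\Omega\times(0,\infty)$. Also $w>0$ a.e. on $\partial\Omega\times(0,\infty)$, in the sense of the trace of $\sqrt w\in L^2(0,T;H^1)$.

The identities in (D2) are the usual weak forms of (1). Definition 2.3 in the arXiv version of [1] has evident misprints in the signs and test classes, which we have corrected.

### The result

**Theorem.** *Let $\chi>0$, and assume $\chi<\sqrt3$ if $N=3$. Let $\Phi\in W^{1,\infty}(\Omega)$, $u_0\in L^2_\sigma$ and $n_0,c_0\in L^1(\Omega)$, with*

$$n_0\ge0,\qquad m:=\int_\Omega n_0>0,\qquad \delta:=\operatorname{ess\,inf}c_0>0 .$$

*Then (1) has a global generalized solution such that $n\in L^s_{\rm loc}(\overline\Omega\times[0,\infty))$ for some $s>1$ and $\int_\Omega n(t)=m$ for a.e. $t>0$.*

This contains [1, Theorem 1.1]. That theorem has the same conclusion but assumes $\chi<5/3$ if $N=3$, together with $\Phi\in C^2(\overline\Omega)$, $n_0\in C^0(\overline\Omega)$, $c_0\in W^{1,\infty}(\Omega)$ and $u_0\in D(A^\alpha)$, where $A$ is the Stokes operator and $\alpha\in(N/4,1)$.

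### Previous work

The solution concept is due to Lankeit and Winkler [2], building on the use of $\int n^pc^q$ in [3]. Without fluid, they obtained solutions for all $\chi$ if $N=2$ and for $\chi<\sqrt8$ if $N=3$. We do not reach $\sqrt8$. Our threshold is $\sqrt{N/(N-2)}$, which already occurs in the radial fluid-free work of Stinner and Winkler [4].

Still without fluid, Zhigun [5] treated all $\chi$ and $L^1$ data, at the price of a defect measure in the equation for $c$. Fuest [6] shortened the existence proof of [2], for a slightly stronger solution concept, by first proving a strong convergence theorem for truncated gradients in the heat equation.

With fluid, Liu [7] obtained generalized solutions for all $\chi$ in the planar Navier–Stokes variant; I rely on the account of that work in [8]. The only proof I know of the full theorem of [1] is the original one, which also draws on Lemmas 4.1, 4.2, 5.1, 7.1, 7.2 and 8.3–8.8 of [2].

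### What is new

Besides the larger range of $\chi$ and of the data, the contribution is the following simplification.

1. **Positivity is a corollary of the basic estimate.** In [1, 2] it requires uniform short-time $L^\infty$ bounds, a logarithmic Poincaré inequality, a Riccati comparison and a second entropy. We observe instead that $\iint_{\Omega_T}|\nabla n^{\theta/2}|^2\le C\theta$. Letting $\theta\to0$ shows that the indicator function of $\{n>0\}$ has zero gradient.

2. **No nonlinear approximate problem has to be solved.** Delaying the source terms reduces the construction to linear equations and leaves the equation for $n$ unchanged. This removes the fixed point argument, the continuation argument and the solution-dependent coefficients in the key identity.

3. **Both dimensions are treated at once.** The choice $q=(1-p)/2$ makes the dissipation an explicit sum of squares, and Sobolev's inequality then bounds $n$ in $L^s$. No heat semigroup estimates and no optimization over $(p,q)$ are needed. The velocities converge by linearity.

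Several devices are borrowed. Retarded approximations are classical; see [9]. The interpolation in Step 3 is standard for equations with $L^1$ data [10] and is applied to $c$ in [1]. Deducing convergence of $n$ from compactness of a coupled quantity appears in [5]. The positivity argument is related in spirit to the proof of the strong maximum principle in [11]. No lemma from the chemotaxis literature is used.

## 2. Linear tools

Constants $C$ may depend on $T$ and on the data, and $\|\cdot\|_r$ is the norm of $L^r(\Omega)$. Let $\mathcal H=C^{1/2,1/4}(\overline{\Omega_T})$. Besides standard facts about Sobolev spaces, we use three classical results.

**(T1) Schauder theory and comparison** [12, Theorem IV.5.3]. Let $B,d,g\in\mathcal H$, and let $z_0\in C^\infty(\overline\Omega)$ satisfy $\partial_\nu z_0=0$. Then

$$z_t=\Delta z+B\cdot\nabla z+dz+g,\qquad\partial_\nu z=0,\qquad z(0)=z_0$$

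has a unique solution in $C^{2+1/2,\,1+1/4}(\overline{\Omega_T})$. If $g\ge0$, $z_0>0$ and $d\ge-K$, the maximum principle gives $z\ge e^{-Kt}\min z_0$.

**(T2) The Stokes system** [13, 14]. Let $S(t)=e^{-tA}\mathcal P$, where $\mathcal P$ is the Helmholtz projection. Then

$$\|S(t)g\|_{W^{i,r}}\le C_rt^{-i/2}\|g\|_r\qquad(i=0,1,2,\quad 1<r<\infty,\quad 0<t\le T).$$

For $v_0\in C^\infty_{c,\sigma}(\Omega)$ and $g\in L^\infty(\Omega_T)$, the Dirichlet problem for the Stokes system with initial value $v_0$ and force $g$ has the unique solution

$$v(t)=S(t)v_0+\int_0^tS(t-\tau)g(\tau)\,d\tau .$$

It satisfies $v,v_t,D^2v\in L^r(\Omega_T)$ for all $r<\infty$. In particular $v\in\mathcal H$.

**(T3) The Aubin–Lions lemma** [15, Corollary 4, applied to $W^{1,1}\Subset L^1\subset H^{-3}$]. Suppose $z_j$ is bounded in $L^1(0,T;W^{1,1})$ and $\partial_tz_j=\nabla\cdot F_j+G_j$, with $F_j,G_j$ bounded in $L^1(\Omega_T)$. Then $(z_j)$ is relatively compact in $L^1(\Omega_T)$.

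We need one familiar consequence of (T2).

**Lemma.** *The solution $v$ in (T2) satisfies*

$$\|v\|_{L^{8/3}(\Omega_T)}+\|\nabla v\|_{L^{6/5}(\Omega_T)}\le C\big(\|v_0\|_2+\|g\|_{L^{8/3}(0,T;L^1)}\big).\tag{2}$$

*Proof.* The energy identity bounds $S(\cdot)v_0$ by $C\|v_0\|_2$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, and this space embeds in $L^{8/3}(\Omega_T)$.

Let $1<r<3$, so that the conjugate exponent satisfies $r'>N/2$. By (T2) and the Gagliardo–Nirenberg inequality, $S(t)$ maps $L^{r'}$ to $L^\infty$ with norm at most $Ct^{-N/(2r')}$. Since $S(t)$ is symmetric, the same bound holds from $L^1$ to $L^r$. Using also $S(t)=S(t/2)S(t/2)$, we get

$$\|S(t)g\|_{8/3}\le Ct^{-5N/16}\|g\|_1,\qquad\|\nabla S(t)g\|_{6/5}\le Ct^{-1/2-N/12}\|g\|_1 .$$

Both powers of $t$ are integrable on $(0,T)$, so Young's convolution inequality gives (2). ∎

## 3. Proof of the theorem

Fix $k>1$ and $p_0$ such that

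$$H^1(\Omega)\subset L^{2k}(\Omega),\qquad \frac1k<p_0<\min\{1,\chi^{-2}\}.\tag{3}$$

If $N=2$, any sufficiently large $k$ will do. If $N=3$, take $k=3$ and use $\chi^2<3$. This is the only use of the restriction on $\chi$.

### Step 1. Approximation by linear problems

Choose smooth functions $n_{0j}>0$ and $c_{0j}\ge\delta$ on $\overline\Omega$, constant near $\partial\Omega$, with $\int_\Omega n_{0j}=m$ and $(n_{0j},c_{0j})\to(n_0,c_0)$ in $L^1$. Choose $u_{0j}\in C^\infty_{c,\sigma}(\Omega)$ with $u_{0j}\to u_0$ in $L^2$. Set $n_j(t)=n_{0j}$ for $t\le0$, and write

$$f_j(t)=n_j(t-1/j).$$

With these initial data and the boundary conditions of (1), we solve

$$
\begin{aligned}
\partial_tu_j&=\Delta u_j+\nabla P_j+f_j\nabla\Phi,\qquad\nabla\cdot u_j=0,\\
\partial_tc_j+u_j\cdot\nabla c_j&=\Delta c_j-c_j+f_j,\\
\partial_tn_j+u_j\cdot\nabla n_j&=\Delta n_j-\chi\nabla\cdot(n_j\nabla\ln c_j).
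\end{aligned}\tag{4}
$$

Suppose $n_j$ has been constructed up to time $\tau\ge0$. Then $f_j$ is known, positive and of class $\mathcal H$ up to time $\tau+1/j$. On $[0,\tau+1/j]$ we solve the three equations in order:

- (T2) gives $u_j\in\mathcal H$.
- (T1) gives $c_j\ge\delta e^{-t}$.
- (T1), with $B=-u_j-\chi\nabla\ln c_j\in\mathcal H$ and $d=-\chi\Delta\ln c_j\in\mathcal H$, gives $n_j>0$.

By uniqueness, these functions extend the ones already constructed. Induction, starting from $\tau=0$, gives a global solution of (4).

Integrating the last two equations over $\Omega$ and applying (2), we find

$$\int_\Omega n_j=\int_\Omega f_j=m,\qquad\int_\Omega c_j\le C,\qquad c_j\ge\delta e^{-t},\qquad\|u_j\|_{L^{8/3}(\Omega_T)}\le C.\tag{5}$$

Here and below, constants are independent of $j$.

### Step 2. The identity

In Steps 2 and 3 we omit the index $j$. For $p,q\ge0$ with $p+q\le1$, put

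$$w=n^pc^q,\qquad a=\nabla\ln n,\qquad b=\nabla\ln c,\qquad h=pa+(q-p\chi)b .$$

With $D=\partial_t+u\cdot\nabla$, the last two equations in (4) read

$$D\ln n=\nabla\cdot(a-\chi b)+a\cdot(a-\chi b),\qquad D\ln c=\nabla\cdot b+|b|^2-1+f/c .$$

Multiply them by $pw$ and $qw$ respectively, add, and use $w\nabla\cdot h=\nabla\cdot(wh)-w(pa+qb)\cdot h$. This gives

$$w_t=\nabla\cdot(wh-wu)+wQ+q\,\frac{wf}c-qw,\tag{6}$$

where

$$Q=p(1-p)|a|^2-p\big((1-p)\chi+2q\big)\,a\cdot b+q(p\chi+1-q)|b|^2 .$$

The flux $wh-wu$ has zero normal component on $\partial\Omega$, and $0<w\le1+n+c$. Integrating (6) and using (5) therefore yields

$$\iint_{\Omega_T}\Big(wQ+q\,\frac{wf}c\Big)\le\int_\Omega w(T)+q\iint_{\Omega_T}w\le C,\tag{7}$$

with $C$ **independent of $p$ and $q$**.

### Step 3. Estimates

First take $0<p\le p_0$ and $q=(1-p)/2$. Then

$$Q=(1-p)\Big(p\Big|a-\frac{1+\chi}2\,b\Big|^2+\frac{1-p\chi^2}4|b|^2\Big)\ge\kappa\big(p|a|^2+|b|^2\big),\tag{8}$$

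where $\kappa>0$ depends only on $\chi$ and $p_0$. Also $|\nabla n^{p/2}|^2=\frac{p^2}4c^{-q}w|a|^2$, and $c^{-q}\le\max\{1,e^T/\delta\}$ on $\Omega_T$. Renaming the exponent, we obtain from (7) and (8)

$$\iint_{\Omega_T}|\nabla n^{\theta/2}|^2\le C\theta\qquad(0<\theta\le p_0),\tag{9}$$

with $C$ independent of $\theta$.

Next take $p=0$ and $q=\theta$. Then $Q=\theta(1-\theta)|b|^2$, so (7) gives

$$\iint_{\Omega_T}|\nabla c^{\theta/2}|^2\le C_\theta\qquad(0<\theta<1).\tag{10}$$

Whenever $H^1\subset L^{2k}$, the Hölder and Sobolev inequalities give, for positive $z$,

$$\int_\Omega z^{1+\theta-1/k}\le\|z\|_1^{1-1/k}\,\|z^{\theta/2}\|_{2k}^2\le C\|z\|_1^{1-1/k}\int_\Omega\big(|\nabla z^{\theta/2}|^2+z^\theta\big).$$

Apply this to $n$ with $\theta=p_0$ and $k$ from (3), and to $c$ with $\theta=14/15$ and $3$ in place of $k$. With $s=1+p_0-1/k>1$, this proves the first two bounds in

$$\|n\|_{L^s(\Omega_T)}\le C,\qquad\|c\|_{L^{8/5}(\Omega_T)}\le C,\qquad\|\nabla c\|_{L^{6/5}(\Omega_T)}\le C.\tag{11}$$

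The third follows because $\nabla c=\frac{15}7c^{8/15}\,\nabla c^{7/15}$ is a product of factors bounded in $L^3$ and $L^2$.

### Step 4. Compactness

From now on fix

$$p=\min\{p_0,\tfrac14\},\qquad q=\frac{1-p}2,\qquad\eta=\frac1{10}.$$

The exponents in (D1) are then $\frac32+\eta=\frac85$ and its conjugate $\rho=\frac83$. Since $p+q\le\frac58$, we have $w_j^{8/5}\le1+n_j+c_j$. Hence $w_j$ is bounded in $L^{8/5}(\Omega_T)$. By (7) and (8),

$$X_j=\tfrac p2\sqrt{w_j}\,a_j\quad\text{and}\quad Y_j=\tfrac q2\sqrt{w_j}\,b_j\quad\text{are bounded in }L^2(\Omega_T).\tag{12}$$

It follows that $\nabla w_j$ and $w_jh_j$ are bounded in $L^1(\Omega_T)$. So are $w_ju_j$ and $c_ju_j$, by Hölder's inequality, and the nonnegative terms $w_jQ_j$ and $w_jf_j/c_j$, by (7). Thus (T3) applies to $w_j$ through (6), and to $c_j$ through (4) and (11).

Along a diagonal subsequence, $w_j$ and $c_j$ converge a.e. and in $L^1(\Omega_T)$ for every $T$, to limits $w$ and $c\ge\delta e^{-t}$. Then $n_j=(w_jc_j^{-q})^{1/p}$ converges a.e. to some $n\ge0$, and $w=n^pc^q$. By (11) and Vitali's theorem,

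$$n\in L^s(\Omega_T),\qquad n_j\to n\ \text{ in }L^1(\Omega_T),\qquad\int_\Omega n(t)=m\ \text{ for a.e. }t.\tag{13}$$

Translations are continuous in $L^1$, and the interval $(0,1/j)$ contributes at most $2m/j$ to $\|f_j-n\|_{L^1(\Omega_T)}$. Hence $f_j\to n$ in $L^1(\Omega_T)$ and, after a further extraction, a.e. Since $\|f_j(t)\|_1=m$, the convergence also holds in $L^{8/3}(0,T;L^1)$. Applying (2) to the differences $u_j-u_i$, we find a limit $u$ with

$$u_j\to u\quad\text{in }L^{8/3}(0,T;L^{8/3}_\sigma)\cap L^{6/5}(0,T;W_0^{1,6/5}).\tag{14}$$

The bounds above also give

$$w_j\rightharpoonup w,\quad c_j\rightharpoonup c\quad\text{in }L^{8/5}(\Omega_T),\qquad\nabla c_j\rightharpoonup\nabla c\quad\text{in }L^{6/5}(\Omega_T).\tag{15}$$

For $0<\theta\le1$ and $x,y\ge0$ we have $|x^{\theta/2}-y^{\theta/2}|^2\le|x-y|^\theta$. So $n_j^{\theta/2}$, $c_j^{\theta/2}$ and $\sqrt{w_j}$ converge strongly in $L^2(\Omega_T)$. Consequently the gradients in (9) and (10) converge weakly in $L^2$, and **(9) and (10) hold for the limits**.

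Each of $X_j=c_j^{q/2}\nabla n_j^{p/2}$ and $Y_j=n_j^{p/2}\nabla c_j^{q/2}$ is thus the product of a strongly and a weakly convergent sequence in $L^2$. This identifies their limits, and (12) gives

$$X_j\rightharpoonup X,\qquad Y_j\rightharpoonup Y\qquad\text{in }L^2(\Omega_T).\tag{16}$$

In particular $\nabla\sqrt w=X+Y\in L^2(\Omega_T)$. Finally, (7) and Fatou's lemma give $n^{p+1}c^{q-1}=wn/c\in L^1(\Omega_T)$. This proves (D1).

### Step 5. Passage to the limit

By (14), (15) and $f_j\to n$ in $L^1$, the weak forms of the first two equations in (4) converge term by term. This proves (D2).

The formulas for $X_j$ and $Y_j$ in (12) show that

$$w_jQ_j=E(X_j,Y_j),\qquad w_jh_j=\Big(1-\frac{p\chi}q\Big)\nabla w_j+\frac{2p\chi}q\sqrt{w_j}\,X_j .$$

Let $\varphi$ be as in (D3). Multiplying (6) by $\varphi$ and integrating by parts gives (D3) for the approximate solution and its initial data, with equality, and with $w_jf_j/c_j$ in place of $wn/c$.

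By (8), the quadratic form $E$ is nonnegative, hence convex. Weak lower semicontinuity, using (16), and Fatou's lemma yield

$$\iint\Big(E(X,Y)+q\,\frac{wn}c\Big)\varphi\le\liminf_{j\to\infty}\iint\Big(E(X_j,Y_j)+q\,\frac{w_jf_j}{c_j}\Big)\varphi .$$

All other space-time integrals converge, by (14)–(16) and the strong $L^2$ convergence of $\sqrt{w_j}$. The initial term converges by Vitali's theorem, since $n_{0j}^pc_{0j}^q\to n_0^pc_0^q$ in measure and this sequence is bounded in $L^{8/5}(\Omega)$. This proves (D3).

### Step 6. Positivity

We already know that $c\ge\delta e^{-t}$. For $\ell\in\mathbb N$ put

$$z_\ell=\min\{1,n^{p/(2\ell)}\}.$$

As $\ell\to\infty$, we have $z_\ell\to\mathbf 1_{\{n>0\}}$ pointwise and boundedly, while (9) gives $\iint_{\Omega_T}|\nabla z_\ell|^2\le C/\ell$. Hence the convergence holds in $L^2(0,T;H^1)$, and $\nabla\mathbf 1_{\{n>0\}}=0$.

Since $\Omega$ is connected, for a.e. $t$ either $n(t)=0$ a.e. or $n(t)>0$ a.e. The first case is excluded by $\int_\Omega n(t)=m>0$. Thus $n>0$ a.e., and $z_\ell\to1$ in $L^2(0,T;H^1)$.

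By continuity of the trace, $\operatorname{tr}z_\ell\to1$ in $L^2(\partial\Omega\times(0,T))$. Now $z_1=z_\ell^{\,\ell}$, so $\operatorname{tr}z_1=(\operatorname{tr}z_\ell)^\ell$. Every $\operatorname{tr}z_\ell$ therefore vanishes a.e. on $\{\operatorname{tr}z_1=0\}$, and this set must be null. Finally, $\sqrt w\ge(\delta e^{-T})^{q/2}z_1$ on $\Omega_T$ and the trace preserves order. So $\operatorname{tr}\sqrt w>0$ a.e. on $\partial\Omega\times(0,T)$.

Since $T$ is arbitrary, this proves (D4). Together with (13), it completes the proof of the theorem. ∎
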